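\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmstar}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\bar{\chi}_{\ell}}
\newcommand{\rhof}{\bar{\rho}_{f,\lambda}}
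\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tate}{Tate}

\title{Uniform Reducibility Criteria for Residual Modular Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a newform of weight $k\geq2$ and level $N$. We show that the reducibility of the residual representation $\rhof$ is decided by explicit congruences at the primes dividing $N$ and at the primes up to a bound which never exceeds the Sturm bound of $f$. This holds for every prime ideal $\lambda$. It removes the dependence on the residue characteristic from a criterion of Peaucelle. We also show that $3\log_2(kN)+O(1)$ well-chosen congruences suffice for all newforms of weight $k$ and level $N$ and all $\lambda$ at once, and that for fixed $k$ this number is optimal up to a factor $O(\log\log N)$.
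\end{abstract}

\section*{Introduction}
\subsection*{The setup}

Let $f=\sum a_nq^n$ be a newform of weight $k\geq2$, level $N\geq1$ and character $\eps$, with coefficient field $K_f$. A prime ideal $\lambda$ of $K_f$ of residue characteristic $\ell$ gives a semi-simple representation $\rhof:G_\Q\to\GL_2(\bar\F_\ell)$. In this paper, reducible always means reducible over $\bar\F_\ell$. Ribet \cite{Ribet85} proved that $\rhof$ is reducible for only finitely many $\lambda$. Explicit bounds for these $\lambda$ are due to Billerey and Dieulefait \cite{BD} when $\eps$ is trivial, and to Peaucelle \cite{Pea} in general.

To find the reducible primes exactly, one needs a finite test. Write $\psi(n)=n\prod_{p\mid n}(1+1/p)$, so that the Sturm bound of $f$ is $k\psi(N)/12$. The first main result of Peaucelle \cite[Theorem 4.15]{Pea} says that $\rhof$ is reducible if and only if $a_p$ satisfies an Eisenstein congruence for the primes
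\[p\leq\frac{\tilde k}{12}\,\psi(N'),\qquad N'\in\{N,2N,4N\}.\]
The integer $\tilde k>k$ depends on $\ell$ and on the congruence being tested. It can be of size $\ell^2$ if $\ell\nmid N$, and of size $\ell$ if $\ell\mid N$. His second main result \cite[Theorem 4.20]{Pea} replaces $\tilde k$ by $k$, provided that $\ell>k+1$ and $\ell\nmid N\varphi(N)$.

Other tests are given in \cite[\S14.2]{EC} for level one, and in Anni's thesis \cite{Anni} for Katz forms of small weight and of level prime to $\ell$. Congruences between forms of different weights are studied by Kohnen \cite{Kohnen} and by Chow and Ghitza \cite{CG}. Takai \cite{Takai} compares arbitrary odd representations, with a bound that grows like $\ell^5$.

\subsection*{Statement of results}

We first remove all the hypotheses on $\ell$, and lower the bound at the same time. Fix a place $\fL$ of $\bar\Q$ above $\lambda$ and write $N=\ell^rM$ with $\ell\nmid M$. Let $M_1$ be the product of the $p^{v_p(M)}$ over the primes $p\mid M$ such that $a_p\neq0$. Put
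\begin{equation}\label{B}
s(n)=\prod_{p\mid n}\Big(2+(v_p(n)-1)\Big(1-\frac1p\Big)\Big),\qquad
\kappa=\min(k\ell^r,\ell^2+\ell),\qquad
B=\frac{\kappa\,\psi(M)}{12\,s(M_1)}.
\end{equation}

\begin{thmstar}[Theorem \ref{main}]
The representation $\rhof$ is reducible if and only if there is an admissible candidate $(\eps_1,\eps_2,m_1,m_2)$ such that
\[a_p\equiv p^{m_1}\eps_1(p)+p^{m_2}\eps_2(p)\pmod\fL\qquad\text{for all primes }p\leq B,\ p\nmid M.\]
\end{thmstar}

Here $\eps_1,\eps_2$ are Dirichlet characters and $m_1,m_2$ are integers. Being an admissible candidate is an explicit condition (Definitions \ref{cand} and \ref{adm}). Besides the usual constraints on determinant and conductor, it consists of one congruence for each prime dividing $M$, one inequality, and at most one congruence for a Bernoulli number. For every $\ell$ we have
\[B\leq\frac{k\,\psi(N)}{12\cdot2^{\omega(M_1)}},\]
where $\omega$ counts prime factors. So $B$ never exceeds the Sturm bound, nor either of the two bounds of \cite{Pea}. It is attained by the newform of weight $2$ and level $44$ at $\ell=2$.

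If the representation is known locally at the bad primes, the bound can be lowered further. Theorem \ref{locglob} does this for every newform, and has the following special case.

\begin{thmstar}[Theorem \ref{locglob} and Remark \ref{sqrt}]
Assume that $\eps$ is trivial and that $p^2\mid N$ for all $p\mid N$. Let $\chi_1,\chi_2$ be characters unramified outside $N\ell$ whose product is $\det\rhof$. If $\rhof$ and $\chi_1\oplus\chi_2$ have the same semi-simplification on a decomposition group at $p$, for all $p\mid2N\ell$ and all $p\leq\frac{k+2}{4}\sqrt N$, then $\rhof$ is reducible.
\end{thmstar}

We then ask how many congruences are needed when the primes may be chosen freely. The number in \cite{Pea} is at least of order $kN/\log(kN)$. The true answer is logarithmic, and no characters have to be enumerated.

\begin{thmstar}[Theorem \ref{few} and Proposition \ref{lower}]
Given $k$ and $N$, there is a computable set $S$ of at most $3\log_2(kN)+O(1)$ primes such that, for every newform $f$ of weight $k$ and level $N$ and every $\lambda$,
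\[\rhof\text{ is reducible}\iff a_p(f)\equiv1+p^{k-1}\pmod\lambda\text{ for all }p\in S.\]
For each $k$ there are infinitely many $N$ for which any set of primes deciding reducibility has at least $(\frac12+o(1))\log N/\log\log N$ elements.
\end{thmstar}

Two questions are left open. The primes of $S$ come from the Chebotarev theorem, and we do not prove that they can be taken of size polynomial in $kN$. Nor do we close the gap between $\log N$ and $\log N/\log\log N$. An upper bound $o(\log N)$ would imply the conjectured bound for the $3$-torsion in class groups of imaginary quadratic fields (Remark \ref{torsion}).

As in \cite{Pea}, the first theorem is proved by comparing $f$ with an Eisenstein series. The difference is that we work in characteristic $\ell$ and compute the exact filtration of that series. Either the filtration is too large for a congruence with $f$ to exist, or the comparison can be made in weight at most $\kappa$. The operators $U_p$ then carry the vanishing at infinity to other cusps, which gives the factor $s(M_1)$. For square-free level this last saving goes back to Sturm \cite{Sturm}. The Bernoulli condition extends those of Mazur \cite[II.5]{Mazur} and of Billerey and Menares \cite{BM}. See also Mamo \cite{Mamo} for the optimal level of Eisenstein series modulo $\ell$.

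\subsection*{Organisation of the paper}

Section \ref{sec_back} states the results that we quote. In Section \ref{sec_prelim} we bound the filtration of $f$ and prove two Sturm bounds. Section \ref{sec_eis} studies Eisenstein series modulo $\ell$. The first two theorems are proved in Section \ref{sec_red} and the third in Section \ref{sec_few}. Section \ref{sec_num} contains examples.

\subsection*{General notations}

The residue field of $\fL$ is $\F=\bar\F_\ell$, a bar denotes reduction modulo $\fL$, and $\cyc$ is the cyclotomic character modulo $\ell$. The congruence $x\equiv0\pmod\fL$ means that $x$ has positive valuation. We write $G_p\supset I_p$ for a decomposition group and its inertia subgroup, $\fc$ for the conductor of $\eps$, and $\one$ for the character of conductor $1$. On $q$-series, $\theta$, $U_p$ and $V_d$ send $\sum c_nq^n$ to $\sum nc_nq^n$, $\sum c_{pn}q^n$ and $\sum c_nq^{dn}$. We agree that $0^0=1$.

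\section{Background on modular forms and Galois representations}\label{sec_back}

\subsection{Modular forms modulo $\ell$}

Let $M$ be prime to $\ell$. A \emph{form} of level $M$ is a Katz modular form over $\F$ for $\Gamma_1(M)$, holomorphic at the cusps, which has a character. It is a rule on triples $(E,\omega,\iota:\mu_M\hookrightarrow E)$, and we identify it with its $q$-expansion at infinity. We use the following facts \cite{Katz73,Katz77,Gross,Edix}.

\begin{enumerate}[(F1)]
\item The Hasse invariant has weight $\ell-1$, has expansion $1$ at every cusp, and has simple zeros at the supersingular points. Two non-zero forms with the same expansion differ by a power of it. So a non-zero form $g$ of weight $w$ and character $\chi$ has a well-defined \emph{type} $\cyc^w\chi$, and a least weight $\fil(g)$, its \emph{filtration}. The filtration does not depend on the level, is positive if $g$ is not constant, and satisfies $\fil(g^n)=n\fil(g)$ and $\fil(V_\ell g)=\ell\fil(g)$. Forms of the same type can be added. Non-zero constants have trivial type, so two non-constant forms of the same type which differ by a constant have the same filtration.
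\item If $g$ is a form, then $\theta g$ is a cusp form, obtained by applying $q\,d/dq$ at each cusp. Its type is $\cyc^2$ times that of $g$. We have $\fil(\theta g)\leq\fil(g)+\ell+1$, with equality if $\ell\nmid\fil(g)$. If $\theta g=0$, then $g=V_\ell g'$ for a form $g'$.
\item A classical form of level $M$ with $\fL$-integral expansion at infinity reduces to a form of the same weight, compatibly with the constant terms at all cusps. For $\ell\nmid d$, the operator $V_d$ preserves weight and type and multiplies the level by $d$.
\item For every eigenform there are an eigenform $g$ of the same level and of weight at most $\ell+1$, and an integer $i$, such that its eigenvalue at each prime $p\neq\ell$ is $p^i$ times that of $g$ \cite[Theorem 3.4]{Edix}.
\end{enumerate}

\subsection{Galois representations}

We also use the following results on a newform $f$ as above.

\begin{enumerate}[(G1)]
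\item For $p\mid N$, we have $a_p=0$ if $v_p(N)\geq2$ and $v_p(N)>v_p(\fc)$. Otherwise $|a_p|^2$ is $p^{k-1}$ or $p^{k-2}$ \cite[Theorem 4.6.17]{Miyake}. In particular, for $p\mid M$, $\bar a_p=0$ only if $a_p=0$.
\item The prime-to-$\ell$ conductor of $\rhof$ divides $M$. For $p\mid M_1$, the restriction of $\rhof$ to $G_p$ has an unramified constituent sending Frobenius to $\bar a_p$. If $v_p(N)=1$ and $p\nmid\fc$, the other constituent is unramified and sends it to $p\bar a_p$ \cite{Carayol86,Carayol89,LW}.
\item For a cuspidal eigenform modulo $\ell$ of weight in $[2,\ell+1]$, the restriction of its representation to $G_\ell$ is irreducible if $\bar a_\ell=0$. Otherwise it has an unramified quotient sending Frobenius to $\bar a_\ell$ (Fontaine and Deligne, \cite[Theorems 2.5 and 2.6]{Edix}).
\item An odd irreducible $\bar\rho:G_\Q\to\GL_2(\F)$ comes from a newform whose level and weight are the conductor and the Serre weight of $\bar\rho$ \cite{Serre87,KW,Kisin}. The Serre weight depends only on $\bar\rho|_{I_\ell}$. For odd $\ell$, it is the least weight $\geq2$ in which $\bar\rho$ occurs at a level prime to $\ell$ \cite[Theorem 4.5]{Edix}.
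\item If $(\ell,M)=(2,1)$, then $\rhof\cong\one\oplus\one$ \cite{Tate}.
\end{enumerate}

\section{Preliminary results on modular forms}\label{sec_prelim}

\subsection{Filtrations}

\begin{lm}\label{ord}
Let $g$ be a non-constant form with $U_\ell g=ag$ and $a\neq0$. Then $2\leq\fil(g)\leq\ell+1$ and $\fil(\theta^{\ell-1}g)=\ell\fil(g)$.
\end{lm}
\begin{proof}
We have $\theta^{\ell-1}g=g-aV_\ell g$, which gives the last assertion. By (F2) it follows that $\ell\fil(g)\leq\fil(g)+\ell^2-1$, so $\fil(g)\leq\ell+1$. If $\fil(g)$ were $1$, then (F2) would give $\fil(\theta^{\ell-1}g)=\ell^2$ instead of $\ell$.
\end{proof}

The first part of the next proposition is well known \cite[\S2]{Ribet94}. We recall its proof, which rests on Serre's trace argument \cite[\S3]{Serre73}, because we need a quantitative version.

\begin{prop}\label{strip}
The series $\bar f$ is a cusp form of level $M$ and type $\cyc^k\bar\eps$. If $r\leq1$, then $\fil(\bar f)\leq k\ell^r$.
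\end{prop}
\begin{proof}
We may assume $r\geq1$. Let $F$ be an $\fL$-integral cusp form of level $M\ell^j$ with a character. If $j\geq2$, the character of $F^\ell$ is defined modulo $M\ell^{j-1}$, so $U_\ell(F^\ell)$ has level $M\ell^{j-1}$ \cite[Lemma 1]{Li}. Its reduction and its type are the Frobenius conjugates of those of $F$. Frobenius permutes the forms of level $M$, so we are reduced to $j=1$. For odd $\ell$ there is an Eisenstein series of weight $1$ and level $\ell$ which is congruent to $1$ and whose character lifts $\cyc^{-1}$ \cite[\S3.1]{Pea}. Multiplying by a power of it, we may assume that $F$ is modular for $\Gamma=\Gamma_1(M)\cap\Gamma_0(\ell)$.

The function $J=\Delta(z)^\ell/\Delta(\ell z)$ is a modular form of weight $12(\ell-1)$ for $\Gamma_0(\ell)$, and $J\equiv1\pmod\ell$. For $\gamma\in\SL_2(\Z)$ outside $\Gamma_0(\ell)$, we have $J|\gamma=\ell^{12}\Delta(z)^\ell/\Delta((z+b)/\ell)$ for some integer $b$, and this is divisible by $\ell^{12}$. Hence the cusp form of level $M$
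\begin{equation}\label{trace}
\sum_{\gamma\in\Gamma\backslash\Gamma_1(M)}(FJ^t)|\gamma
\end{equation}
is congruent to $F$ as soon as all the $\ell^{12t}F|\gamma$ with $\gamma\notin\Gamma$ are $0$ modulo $\fL$. This holds for large $t$, which proves the first assertion.

Now let $r=1$ and let $\gamma\in\Gamma_1(M)$ lie outside $\Gamma$. For a suitable $b$, the matrix $W=\gamma\left(\begin{smallmatrix}\ell&-b\\0&1\end{smallmatrix}\right)$ is an Atkin--Lehner matrix at $\ell$, and $(f|\gamma)(z)=\ell^{-k/2}(f|W)((z+b)/\ell)$. By \cite[Theorem 2.1]{AL}, $f|W$ is a normalised newform multiplied by a root of unity, a Gauss sum and $\ell^{k/2-1}/a_\ell$. Since $a_\ell$ divides $\ell^{k-1}$, the series $\ell^kf|\gamma$ is integral. Apply \eqref{trace} to $F=f^n$, where $12(\ell-1)\mid n$, with $t=nk/12+1$. We obtain $n\fil(\bar f)\leq nk\ell+12(\ell-1)$, and we let $n$ tend to infinity.
\end{proof}

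\subsection{Sturm bounds}

Let $h$ be a form of weight $w$ and level $M$. The curve $\Tate(q)=\mathbb G_m/q^\Z$ has $\psi(M)$ cyclic subgroups $Z$ of order $M$. Evaluating $h$ at an embedding $\iota$ with image $Z$ gives a series $h_Z\in\F[[q^{1/M}]]$, well defined up to a non-zero scalar. If $h\neq0$, then
\begin{equation}\label{valence}
\sum_Z\ord_q(h_Z)\leq\frac{w\,\psi(M)}{12}.
\end{equation}
Indeed, the product of $h$ over all $\iota$ is a non-zero form of level one and weight $w\varphi(M)\psi(M)$, and the order of such a form is at most one twelfth of its weight.

Let $e(Z)$ be the order of the image of $Z$ under the valuation map to $\Q/\Z$. For $M=p^n$, the number of $Z$ with $e(Z)=p^i$ is $\varphi(p^i)$ if $i<n$, and $p^n$ if $i=n$. So for any factorisation $M=M_1M_2$ into coprime integers,
\begin{equation}\label{count}
\sum_{e(Z)\mid M_1}\frac1{e(Z)}=s(M_1).
\end{equation}

\begin{prop}\label{sturm}
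Let $h$ be a non-constant form of weight $w$ and level $M=M_1M_2$, with $\gcd(M_1,M_2)=1$. Assume that $U_ph=b_ph$ with $b_p\neq0$ for all $p\mid M_1$. Let $x$ be the least positive integer with $a_x(h)\neq0$.
\begin{enumerate}
\item If $e(Z)\mid M_1$, the non-constant part of $h_Z$ has order at least $x/e(Z)$.
\item If $h$ is cuspidal, or if $U_ph=0$ for some $p\mid M_2$, then $x\leq w\psi(M)/(12s(M_1))$.
\end{enumerate}
\end{prop}
\begin{proof}
For $p\mid M$, the value of $pU_ph$ at $(E,\omega,\iota)$ is the sum of the values of $h$ at the quotients by the subgroups $Y$ of order $p$ not contained in the image of $\iota$. For the Tate curve, the quotient is $\Tate(q^p)$ if $Y=\mu_p$, and $\Tate(q')$ with $q'^p=q$ otherwise.

1. Let $o(Z)$ be the order of the non-constant part of $h_Z$. Let $y$ be the minimum of $e(Z)o(Z)$ over the $Z$ with $e(Z)\mid M_1$. Choose $Z$ attaining it, with $e=e(Z)$ as small as possible. Suppose that a prime $p$ divides $e$, and write $pb_ph_Z$ as a sum over $Y$. If $Y=\mu_p$, the image of $Z$ still has invariant $e$, so the non-constant part of this term has order at least $py/e$ in $q$. Otherwise the image of $Z$ has invariant $e/p$. By the choice of $Z$, the non-constant part then has order greater than $py/e$ in $q'$, that is, greater than $y/e$ in $q$. Thus $o(Z)>y/e$, which is absurd. Hence $e=1$, $Z=\mu_M$ and $y=x$.

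2. By \eqref{valence} and \eqref{count}, it is enough to show that $h_Z$ has no constant term when $e=e(Z)$ divides $M_1$. Suppose that $U_ph=0$ with $p\mid M_2$. Then $p\nmid e$ and $\mu_p\subset Z$. An embedding $\iota$ with invariant $e$ sends a fixed generator of $\mu_M$ to $\xi q^{b/e}$, with $\xi\in\mu_M$ and $b\in(\Z/e\Z)^\times$. Let $c(\xi,b)$ be the corresponding constant term of $h$. The $p$ quotients are the curves $\Tate(t^e)$ with $t^p=q^{1/e}$, on which the generator maps to $\xi t^{pb}$. So the constant term of $U_ph$ at $\iota$ is $c(\xi,pb)$. As $p$ is invertible modulo $e$, all the $c(\xi,b)$ vanish.
\end{proof}

At the cost of doubling the weight, we can ignore the constant terms.

\begin{prop}\label{wronsk}
Let $\ell\geq5$ and let $h$ be a form of weight $w$ and level $M$. Assume that $\theta h\neq0$, and that $\theta h$ is an eigenvector of $U_p$ with non-zero eigenvalue for all $p\mid M$. Then
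\[\ord_q(\theta h)\leq\frac{(2w+4)\,\psi(M)}{12\,s(M)}.\]
\end{prop}
\begin{proof}
Let $\partial$ be Serre's derivation \cite[A1.4]{Katz73}, and let $e_4=1+240q+\cdots$ be the Eisenstein series of weight $4$. Ramanujan's identities give, at every cusp,
\[\mathcal W:=w\,h\,\theta^2h-(w+1)(\theta h)^2=w\,h\,\partial^2h-(w+1)(\partial h)^2-\frac{w^2}{144}e_4h^2.\]
So $\mathcal W$ is a form of weight $2w+4$. Write $\theta h=cq^x+\cdots$ with $c\neq0$, so that $\ell\nmid x$. If $\ell\mid w$ or $\ord_q(h)=x$, then $\mathcal W=-c^2q^{2x}+\cdots$. Otherwise $\ord_q(h)<x$, and $wh\theta^2h$ has smaller order than $(\theta h)^2$. In both cases $\mathcal W\neq0$. By Proposition \ref{sturm} applied to $\theta h$, we have $\ord_q\mathcal W_Z\geq\ord_q(\theta h)_Z\geq x/e(Z)$ for all $Z$. We conclude by \eqref{valence} and \eqref{count}.
\end{proof}

\section{Eisenstein series modulo $\ell$}\label{sec_eis}

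Let $\eps_1,\eps_2$ be primitive characters of conductors $\fc_1,\fc_2$, and let $j\geq1$ satisfy $\eps_1\eps_2(-1)=(-1)^j$. The Eisenstein series
\[E_j^{\eps_1,\eps_2}=c+\sum_{a,b\geq1}\eps_1(a)\eps_2(b)b^{j-1}q^{ab}\]
has weight $j$, level $\fc_1\fc_2$ and character $\eps_1\eps_2$, unless $(j,\eps_1,\eps_2)=(2,\one,\one)$ \cite[\S4.7]{Miyake}. Its constant term $c$ is zero unless $\eps_1=\one$, or $j=1$ and $\eps_2=\one$. We write $E_j$ when both characters are trivial. The series $E_2$ has constant term $-1/24$, and $\sum\pi_dV_dE_2$ is modular of weight $2$ when $\sum\pi_d/d=0$.

Suppose that $\eps_1,\eps_2$ have order and conductor prime to $\ell$. If $E_j^{\eps_1,\eps_2}$ is modular and $c$ is not $\fL$-integral, then $c^{-1}E_j^{\eps_1,\eps_2}$ reduces to $1$ and so has trivial type. Therefore
\begin{equation}\label{generic}
E_j^{\eps_1,\eps_2}\text{ is modular and $\fL$-integral, unless }\eps_1=\eps_2=\one\text{ and either }j=2\text{ or }\ell-1\mid j.
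\end{equation}

\subsection{The exceptional series}

We first deal with the two exceptions in \eqref{generic}. In $\F[[q]]$, put $\Sigma=\sum_{n\geq1}\sigma_1(n)q^n$ and $\Phi=\theta^{\ell-1}\Sigma$. Put $\Psi=\sum_{n\geq1}\sigma_{\ell-2}(n)q^n$ if $\ell\geq5$, and $\Psi=\Sigma$ if $\ell\leq3$. Then $\theta\Psi=\Phi$, and $U_\ell$ fixes $\Sigma$ and $\Psi$.

For $\ell\geq5$, the series $\Sigma-1/24$ is the reduction of $E_{\ell+1}$. Its filtration is $\ell+1$, since there is no form of weight $2$ and level one. For $\ell\leq3$ we have $\Phi=\bar\Delta$ \cite{SwD}, and $\bar\Delta$ does not vanish at the supersingular point. With Lemma \ref{ord} we get
\begin{equation}\label{Phi}
\fil(\Phi)=\max(12,\ell^2+\ell).
\end{equation}
For an operator $Q=\sum_{d\mid M}\pi_dV_d$ with $\pi_d\in\F$, we write $Q[j]=\sum\pi_dd^{-j}$.

\begin{lm}\label{exc}
Assume that the $\pi_d$ lie in $\F_\ell$ and are not all zero.
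\begin{enumerate}
\item The series $Q\Psi$ is a form of trivial type if and only if $Q[0]=0$. It then has level $M$, and weight $\ell-1$ if $\ell\geq5$, or $4$ if $\ell\leq3$.
\item Let $\ell$ be odd, and assume $Q[0]=0$ if $\ell=3$. Up to a constant, $Q\Sigma$ is a form of level $M$ and type $\cyc^2$. Its filtration is $2$ if $Q[1]=0$, and $\ell+1$ otherwise.
\item If $\ell$ is odd and $Q[1]\neq0$, then $\fil(Q\Phi)=\ell^2+\ell$.
\end{enumerate}
\end{lm}
\begin{proof}
1. If $Q[0]=0$, lift the $\pi_d$ to integers with sum zero. Apply the lifted operator to $E_{\ell-1}$, or to $E_4$ if $\ell\leq3$. The result has no constant term and reduces to $Q\Psi$. Now suppose that $Q[0]\neq0$ and that $Q\Psi$ is a form of trivial type. Applying the above to $Q-Q[0]$, we see that $\Psi$ is a form. Lemma \ref{ord} gives $\fil(\theta\Psi)\leq2\ell+2$, contradicting \eqref{Phi}.

2 and 3. If $Q[1]=0$, choose $\ell$-integral lifts with $\sum\tilde\pi_d/d=0$ and apply the lifted operator to $E_2$. The constant term $-\sum\tilde\pi_d/24$ is $\ell$-integral, so we obtain a form of weight $2$.

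Let $Q[1]\neq0$ and put $R=Q-Q[1]$, so that $R[1]=0$. If $\ell\geq5$, then $R\Sigma$ has weight $2$ up to a constant, so $Q\Sigma$ has the filtration $\ell+1$ of $\Sigma$. By (F2), $Q\Phi=\theta^{\ell-1}Q\Sigma$ has filtration $\ell^2+\ell$. If $\ell=3$, then $R\Phi=\theta(R'\Psi)$ for an operator $R'$ with $R'[0]=R[1]=0$. So $R\Phi$ has weight at most $8$, and $\fil(Q\Phi)=12$. If moreover $Q[0]=0$, then $Q\Sigma$ is a form by the first part, and its filtration is $4$ by Lemma \ref{ord}.
\end{proof}

\subsection{Candidates}

We return to the newform $f$ and the notation of \eqref{B}.

\begin{df}\label{cand}
Consider primitive characters $\eps_1,\eps_2$ of order prime to $\ell$, and integers $0\leq m_1\leq m_2\leq\ell-1$ with $m_2\geq1$. Put $\alpha_i(n)=n^{m_i}\bar\eps_i(n)\in\F$. We call $(\eps_1,\eps_2,m_1,m_2)$ a \emph{candidate} if
\begin{enumerate}[(C1)]
\item $\fc_1\fc_2\mid M$ and $\cyc^{m_1+m_2}\bar\eps_1\bar\eps_2=\cyc^{k-1}\bar\eps$;
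\item $\bar a_p\in\{0,\alpha_1(p),\alpha_2(p)\}$ for every prime $p\mid M$.
\end{enumerate}
\end{df}

The exponents $0$ and $\ell-1$ give the same character, but different values of $\alpha_i(\ell)$. To a candidate we attach
\[P_p(X)=\frac{(1-\alpha_1(p)X)(1-\alpha_2(p)X)}{1-\bar a_pX}\quad(p\mid M),\qquad P=\prod_{p\mid M}P_p(V_p),\qquad G=P\sum_{a,b\geq1}\alpha_1(a)\alpha_2(b)q^{ab}.\]
The $P_p$ are polynomials by (C2), and $P[j]=\prod_{p\mid M}P_p(p^{-j})$. The coefficients of $G$ are multiplicative. Their Euler factor is that of $\bar f$ at each $p\mid M$. At a prime $p\nmid M$, including $p=\ell$, the two Euler factors agree if and only if $\bar a_p=\alpha_1(p)+\alpha_2(p)$.

As in \cite[Proposition 4.13]{Pea}, we have
\begin{equation}\label{level}
v_p(\fc_1\fc_2)+\deg P_p\leq v_p(M).
\end{equation}
This is clear if $\deg P_p=0$, or if $\deg P_p=1$ and $p\nmid\fc_1\fc_2$. In the other cases $a_p=0$. If $\deg P_p=2$, then $p\nmid\fc_1\fc_2$ and $v_p(M)\geq2$ by (G1). If $p$ divides exactly one of $\fc_1,\fc_2$, then $v_p(\fc_1\fc_2)\leq v_p(\fc)<v_p(M)$ by (C1) and (G1).

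\begin{df}\label{adm}
Put $w_0=1+\ell m_1+m_2$. The \emph{weight} $w$ of a candidate is $w_0$ if $(\eps_1,\eps_2)\neq(\one,\one)$. If $\eps_1=\eps_2=\one$, it is given by the first line that applies in
\[w=\begin{cases}
\ell^2+\ell&\text{if $\ell$ is odd, $(m_1,m_2)=(1,\ell-1)$ and $P[1]\neq0$;}\\
w_0+\ell-1&\text{if $\ell$ is odd, $m_2=m_1+1$ and $P[m_2]\neq0$;}\\
3w_0/2&\text{if $\ell=2$ and $M$ is a prime congruent to $3$ modulo $4$;}\\
w_0&\text{otherwise.}
\end{cases}\]
Put $k'=m_2+1$ if $m_2\geq2$, and $k'=2\ell$ if $m_2=1$. Let $\eta$ be the primitive character attached to $\eps_1^{-1}\eps_2$, and let $T$ be the set of primes $p\mid M$ with $p\nmid\fc_1\fc_2$ and $\bar a_p=\alpha_2(p)$. The \emph{constant} of the candidate is
\[C=\frac{B_{k',\eta}}{2k'}\prod_{p\in T}\big(\eta(p)p^{k'}-1\big)\quad\text{if $m_1=0$ and $M_1=M$},\qquad C=0\quad\text{otherwise},\]
where $B_{k',\eta}$ is the generalised Bernoulli number. The candidate is \emph{admissible} if $w\leq\kappa$ and $C\equiv0\pmod\fL$.
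\end{df}

Note that $w\leq\ell^2+\ell$ in all cases.

\subsection{Constant terms}

\begin{prop}\label{cusp}
Consider a candidate with $m_1=0$. If $M_1\neq M$, then $G$ is a form of level $M$ and type $\cyc^k\bar\eps$. If $M_1=M$, then $G$ is a cusp form of this level and type if and only if $C\equiv0\pmod\fL$.
\end{prop}
\begin{proof}
We have $k'\geq3$, $k'-1\equiv m_2\pmod{\ell-1}$ and $\eps_1\eps_2(-1)=(-1)^{k'}$. Lift each $P_p$ to a polynomial of the same degree by replacing $\alpha_1(p)$ with $\eps_1(p)$ and $\alpha_2(p)$ with $\eps_2(p)p^{k'-1}$. For $p\in T$ we take the lift $1-\eps_1(p)X$. Let $\tilde G$ be the image of $E_{k'}^{\eps_1,\eps_2}$ under the lifted operator. It has level $M$ by \eqref{level}, and its non-constant part reduces to $G$. Its constant term $a_0$ is zero if $\eps_1\neq\one$. It is also zero if $\eps_1=\one$ and some $a_p$ with $p\mid M$ vanishes, or if $\eps_1=\one$ and $T\neq\emptyset$, since one lifted polynomial then vanishes at $1$. This proves the first assertion.

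Assume $M_1=M$. Then $\fc_1$ and $\fc_2$ are coprime, and $P_p=1$ for $p\mid\fc_1\fc_2$. For the other primes $p\mid M$, the lift of $P_p$ is $1-\beta_pX$, with $\beta_p=\eps_1(p)$ if $p\in T$ and $\beta_p=\eps_2(p)p^{k'-1}$ if not. Let $\gamma\in\SL_2(\Z)$ have lower left entry $v$. By \cite[Proposition 4 and its corollary]{BM}, the constant term of $\tilde G|\gamma$ is
\[u_\gamma\,\frac{B_{k',\eta}}{2k'}\prod_{p\mid v}\Big(1-\frac{\beta_p}{\eps_1(p)}\Big)\prod_{p\nmid v}\Big(1-\frac{\beta_p}{\eps_2(p)p^{k'}}\Big).\]
Here $p$ runs over the primes dividing $M$ but not $\fc_1\fc_2$. The number $u_\gamma$ is an $\fL$-unit if $\fc_2\mid v$ and $\gcd(v,\fc_1)=1$, and is zero otherwise. The expression vanishes if a prime of $T$ divides $v$, so it is always an $\fL$-integral multiple of $C$. For $p\notin T$ we have $\alpha_1(p)\neq\alpha_2(p)$. So the expression is a unit times $C$ when $v$ is the product of $\fc_2$ and of the primes $p\notin T$ in this range. Thus $C\equiv0$ if and only if all the constant terms of $\tilde G$ are $0$ modulo $\fL$. In that case $G$ is a cusp form.

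Conversely, let $G$ be a cusp form of the stated type. It suffices to show that $a_0\equiv0$, for then $\tilde G$ reduces to $G$. If not, $a_0^{-1}\tilde G$ reduces to $1$ plus a multiple of $G$, so the type is trivial. We also have $\eps_1=\one$ and $T=\emptyset$. Hence $\eps_2=\one$ and $\ell-1\mid k'$, so that $G=P\Psi$ with $P[0]=\prod_{p\mid M}(1-\alpha_2(p))\neq0$. This contradicts Lemma \ref{exc}.
\end{proof}

\subsection{The filtration of a candidate}

\begin{prop}\label{weight}
Assume $(\ell,M)\neq(2,1)$, and consider a candidate with $C\equiv0\pmod\fL$. Then $G$ is a form of level $M$ and type $\cyc^k\bar\eps$, and $\fil(G)=w$. It is cuspidal if $m_1\geq1$.
\end{prop}
\begin{proof}
If $m_1=0$, then $G$ is a form by Proposition \ref{cusp}, and $U_\ell G=\bar\eps_1(\ell)G$. By (F1), we may compute its filtration after adding a constant. If $m_1\geq1$, we shall write $G$ as the image of a form under $\theta$, which shows that it is cuspidal.

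\emph{Odd $\ell$.} Put $j=m_2-m_1+1$. Then $\eps_1\eps_2(-1)=(-1)^j$ and $G=\theta^{m_1}H$, where
\[H=Q\sum_{a,b\geq1}\bar\eps_1(a)\bar\eps_2(b)b^{j-1}q^{ab}\]
and $Q$ is obtained from $P$ by replacing $V_d$ with $d^{-m_1}V_d$. We have $Q[i]=P[i+m_1]$. Suppose that $H$ is, up to a constant, a form of weight $j$. Then its filtration is $j$. This is clear if $j\leq\ell-1$, and follows from Lemma \ref{ord} if $j=\ell$, since then $m_1=0$. None of $j,j+1,\dots,j+m_1-1=m_2$ is divisible by $\ell$, so (F2) gives
\[\fil(G)=j+m_1(\ell+1)=w_0.\]
By \eqref{generic} and \eqref{level}, this settles all cases except $\eps_1=\eps_2=\one$ with $j\in\{2,\ell-1\}$.

Let $j=\ell-1$, so that $H=Q\Psi$ and $m_1\leq1$. If $m_1=1$ and $P[1]\neq0$, then $G=P\Phi$ has filtration $\ell^2+\ell$ by Lemma \ref{exc}. Otherwise $Q[0]=0$: for $m_1=1$ this is the assumption, and for $m_1=0$ it holds because $G$ is a form. If $\ell\geq5$, then $H$ has weight $j$ and we are done. If $\ell=3$, we pass to the next case, knowing that $Q[0]=0$.

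Let $j=2$, so that $H=Q\Sigma$ and $Q[1]=P[m_2]$. If $P[m_2]=0$, then $H$ has weight $2$ up to a constant. If not, it has filtration $\ell+1$. As $m_1\leq\ell-2$, (F2) then gives $\fil(G)=(m_1+1)(\ell+1)=w_0+\ell-1$.

\emph{The case $\ell=2$.} Here $m_2=1$, and $P$ does not depend on $m_1$. Let $G_0$ be the series obtained for $m_1=0$. The series for $m_1=1$ is $\theta G_0$. We show that, up to a constant, $G_0$ is a form with $U_2$-eigenvalue $\bar\eps_1(2)$, whose filtration is $3$ in the third line of Definition \ref{adm} and $2$ otherwise. Lemma \ref{ord} then gives the result for both values of $m_1$, and it also excludes filtration $1$.

If $(\eps_1,\eps_2)\neq(\one,\one)$, apply $P$ to the reduction of $E_2^{\eps_1,\eps_2}$. So let $\eps_1=\eps_2=\one$. Then $G_0=P\Sigma$, and $P$ is a non-empty product of factors $1-V_p$. By Lemmas \ref{exc} and \ref{ord}, $G_0$ is a form of filtration $2$ or $3$. If $p^2\mid M$, then $v_p(\fc)\leq1$ because $\bar\eps$ is unramified at $p$, so $a_p=0$ and $\deg P_p=2$. Hence $P$ has at least two factors when $M$ is not prime. Lift one of them to $1-V_p$ and another to $1-p'V_{p'}$. Applying the lifted operator to $E_2$ shows that $G_0$ has weight $2$.

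There remains $G_0=\phi_p:=(1-V_p)\Sigma$, with $M=p$ prime (compare \cite[Proposition II.5.12]{Mazur}). Let $\chi$ be the Legendre symbol modulo $p$. If $p\equiv1\pmod4$, then $\phi_p$ is the reduction of $E_2^{\chi,\one}$ and has weight $2$. For $p=3$, it is the reduction of $E_3^{\chi,\one}$, whose eighth power is $\Delta(3z)^3/\Delta(z)$. So $\phi_3$ has no supersingular zero, and $\fil(\phi_3)=3$. For any $p\equiv3\pmod4$, choose $\delta\in\{0,1\}$ with $8\mid p-3+4\delta$. The modular form
\[\big(3V_3-pV_p+\delta(1-5V_5)\big)E_2\]
has weight $2$ and is $2$-integral. Up to a constant it reduces to $\phi_3+\phi_p+\delta\phi_5$. Therefore $\fil(\phi_p)=3$.
\end{proof}

\section{Reducible Galois representations}\label{sec_red}

\subsection{The uniform criterion}

\begin{prop}\label{fil}
Assume $(\ell,M)\neq(2,1)$. Then $\fil(\bar f)\leq\kappa$. If $\rhof$ is reducible, there is an admissible candidate such that $G=\bar f$.
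\end{prop}
\begin{proof}
By Proposition \ref{strip}, $\bar f$ is a cuspidal eigenform of level $M$, and $U_\ell\bar f=\bar a_\ell\bar f$. Assume first that $\rhof$ is reducible. Write it as $\cyc^{m_1}\bar\eps_1\oplus\cyc^{m_2}\bar\eps_2$, where the $\eps_i$ are primitive, of order and conductor prime to $\ell$. If $\bar a_\ell=0$, take $1\leq m_1\leq m_2\leq\ell-1$. If $\bar a_\ell\neq0$, then Lemma \ref{ord} and (G3) allow us to take $m_1=0$, $\bar\eps_1(\ell)=\bar a_\ell$ and $1\leq m_2\leq\ell-1$. By (G2) we obtain a candidate. We have $\bar a_p=\alpha_1(p)+\alpha_2(p)$ for all $p\nmid M$, so $G=\bar f$. Propositions \ref{cusp} and \ref{weight} now give $C\equiv0$ and $\fil(\bar f)=w\leq\ell^2+\ell$.

Assume next that $\rhof$ is irreducible. If $\bar a_\ell\neq0$, then $\fil(\bar f)\leq\ell+1$. If $\bar a_\ell=0$, take $g$ and $i$ as in (F4), with $1\leq i\leq\ell-1$. The form $g$ is not constant, because its representation is irreducible. By (F2) we may assume that $\theta g\neq0$. Then $a_1(g)\neq0$ and $\bar f$ is a multiple of $\theta^ig$. So $\fil(\bar f)\leq\ell^2+\ell$ again.

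Finally $\fil(\bar f)\leq k\ell^r$. This is Proposition \ref{strip} if $r\leq1$, and follows from $\ell^2+\ell\leq k\ell^r$ if $r\geq2$. In particular the candidate found above has $w\leq\kappa$.
\end{proof}

\begin{thm}\label{main}
Let $f$ be a newform of weight $k\geq2$, level $N$ and character $\eps$. Let $\lambda$ be any prime ideal of $K_f$, let $\fL$ be a place above it, and define $B$ by \eqref{B}. The following assertions are equivalent.
\begin{enumerate}
\item $\rhof$ is reducible.
\item There is an admissible candidate $(\eps_1,\eps_2,m_1,m_2)$ such that $a_p\equiv p^{m_1}\eps_1(p)+p^{m_2}\eps_2(p)\pmod\fL$ for all primes $p\leq B$ not dividing $M$.
\end{enumerate}
For any candidate as in the second assertion, $\rhof\cong\cyc^{m_1}\bar\eps_1\oplus\cyc^{m_2}\bar\eps_2$.
\end{thm}
\begin{proof}
If $(\ell,M)=(2,1)$, then $\kappa\geq4$, $B<2$, and $(\one,\one,1,1)$ is admissible. Both assertions hold, and the theorem follows from (G5). We now exclude this case. The first assertion implies the second by Proposition \ref{fil}.

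Assume the second. By Propositions \ref{fil} and \ref{weight}, $\bar f$ and $G$ are forms of level $M$, of the same type, and of filtration at most $\kappa$. So $h=\bar f-G$ is a form of weight at most $\kappa$. Comparing Euler factors, we find that $a_n(h)=0$ for $0\leq n\leq B$, and that $U_ph=\bar a_ph$ for all $p\mid M$. If $M_1=M$, then $h$ is cuspidal by Propositions \ref{cusp} and \ref{weight}. If $M_1\neq M$, then $U_ph=0$ for $p\mid M/M_1$. In both cases Proposition \ref{sturm} forces $h=0$. The Chebotarev and Brauer--Nesbitt theorems give the isomorphism.
\end{proof}

\subsection{A local-global criterion}

\begin{thm}\label{locglob}
Let $\chi_1,\chi_2:G_\Q\to\F^\times$ be characters unramified outside $N\ell$, with $\chi_1\chi_2=\det\rhof$. Let $\fc_0$ be the prime-to-$\ell$ conductor of $\chi_1/\chi_2$, and let $L$ be the least common multiple of $\fc_0$ and of the primes dividing $M$. Put
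\[\kappa'=\min(k\ell^r,\ell+1),\qquad B'=\frac{\kappa'+2}{4}\cdot\frac{\psi(L)}{s(L)}.\]
Assume that $(\rhof|_{G_p})^{\mathrm{ss}}\cong(\chi_1\oplus\chi_2)|_{G_p}$ for all primes $p\mid2N\ell$ and all primes $p\leq B'$. Then $\rhof$ is reducible.
\end{thm}
\begin{proof}
Suppose that $\rhof$ is irreducible. Number the characters so that $\chi_1|_{G_\ell}$ is a quotient of $\rhof|_{G_\ell}$. If $r=0$ and $k\leq\ell$, we may take $\chi_1$ unramified at $\ell$, by (G3). Put $\bar\rho=\rhof\otimes\chi_1^{-1}$, and write $\chi_2/\chi_1=\cyc^m\bar\eps_2$ with $1\leq m\leq\ell-1$ and $\eps_2$ of conductor $\fc_0$ and order prime to $\ell$. By Serre's recipe \cite[\S2]{Serre87}, the weight $w'$ of $\bar\rho$ is at most $4$ if $\ell\leq3$. If $\ell\geq5$, it is $m+1$, or possibly $\ell+1$ when $m=1$. In that case $w'\leq\kappa'$ by (G4).

Let $L'$ be the conductor of $\bar\rho$, and let $p\mid M$. If $p\nmid\fc_0$, then $I_p$ acts unipotently and $v_p(L')\leq1$. If $p\mid\fc_0$, then $\bar\rho|_{I_p}$ splits, because $I_p$ is an extension of $\Z_\ell$ by a group of order prime to $\ell$ on which $\bar\eps_2$ is non-trivial. So $v_p(L')=v_p(\fc_0)$. Thus $L'\mid L$, and $\psi(L')/s(L')\leq\psi(L)/s(L)$. By (G4), $\bar\rho$ comes from a newform $g$ of weight $w'$ and level $L'$. By (G1), $a_p(g)\neq0$ for all $p\mid L'$. By (G2), $(\one,\eps_2,0,m)$ is a candidate for $g$. Let $P$ and $G$ be attached to it. The hypothesis shows that $a_n(\bar g)=a_n(G)$ for all $n\leq B'$ prime to $\ell$. We prove this for all $n$ prime to $\ell$, which contradicts the irreducibility of $\bar\rho$.

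If $\ell\leq3$, then $(\ell,L')\neq(2,1)$ by (G5). The series $\theta^{\ell-1}G$ belongs to the candidate $(\eps_2,\one,m,\ell-1)$. By Proposition \ref{weight} and (F2), $\theta^{\ell-1}(\bar g-G)$ is a cusp form of level $L'$ and weight at most $12$. As $B'\geq\psi(L')/s(L')$, it vanishes by Proposition \ref{sturm}.

Let $\ell\geq5$. By \eqref{generic} and Lemma \ref{exc}, $G$ is a form of weight $m+1$ up to a constant, with two exceptions. In both of them $\eps_2=\one$, and either $m=1$ and $P[1]\neq0$, or $m=\ell-2$ and $P[0]\neq0$. In these cases put $\beta=2$ and $\beta=1$ respectively. If $L'$ were even, (G2) would give $\{\bar a_2(g),2\bar a_2(g)\}=\{1,2^m\}$. As $\ell\neq3$, this would force $P_2=1-\beta X$, contrary to the assumption on $P$. So $L'$ is odd. We then apply $1-\beta V_2$ to both $\bar g$ and $G$. By the hypothesis at $2$, they become $U_2$-eigenvectors with the same non-zero eigenvalue. By Lemma \ref{exc}, the new $G$ has weight $m+1$ up to a constant. The level becomes $2L'$, which multiplies $\psi/s$ by $3/2$.

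In all cases, $h=\bar g-G$ is a form of weight $w'$ up to a constant, and $\theta h$ has non-zero $U_p$-eigenvalues at the primes dividing its level. If $\theta h\neq0$, Proposition \ref{wronsk} gives
\[\ord_q(\theta h)\leq\frac32\cdot\frac{2w'+4}{12}\cdot\frac{\psi(L')}{s(L')}\leq B',\]
which is false. So $\theta h=0$.
\end{proof}

\begin{Rk}\label{sqrt}
We always have $\psi(L)/s(L)\leq L$. If $\eps$ is trivial, then $\chi_2=\cyc^{k-1}\chi_1^{-1}$, and the hypothesis at the primes dividing $M$ gives $\fc_0^2\mid M$. If moreover $p^2\mid N$ for all $p\mid N$, then $L\leq\sqrt M$ and $\kappa'+2\leq(k+2)\ell^{r/2}$. Hence $B'\leq\frac{k+2}4\sqrt N$. At a prime $p\mid M$ with $a_p=0$, checking the hypothesis requires the local component of $f$, which can be computed as in \cite{LW}.
\end{Rk}

\section{The number of congruences}\label{sec_few}

\subsection{An upper bound}

Let $G'$ be the absolute Galois group of the maximal abelian extension of $\Q$. We use Dickson's classification \cite[II.8.27]{Huppert}. The projective image of an irreducible $\bar\rho:G_\Q\to\GL_2(\F)$ is dihedral, $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, or conjugate to $\PSL_2(\F_u)$ or $\PGL_2(\F_u)$ for a power $u\geq5$ of $\ell$. In the last two cases we say that $\bar\rho$ is \emph{large}.

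\begin{lm}\label{half}
If $\bar\rho$ is irreducible, at most half of the elements of $H=\bar\rho(G')$ have trace $2$.
\end{lm}
\begin{proof}
The group $H$ is the commutator subgroup of the image, so it is a non-trivial subgroup of $\SL_2(\F)$. In the dihedral case it is diagonalisable, and only the identity has trace $2$. In the other cases it has even order. If $\ell$ is odd, it then contains $-1$, and multiplication by $-1$ exchanges the traces $2$ and $-2$. If $\ell=2$, then $H\cong\SL_2(\F_u)$ with $u\geq4$, and only $u^2$ of its $u^3-u$ elements are unipotent.
\end{proof}

\begin{thm}\label{few}
There is an absolute constant $c$ with the following property. Let $\mathcal F$ be a non-empty Galois-stable set of newforms of weight $k\geq2$ and level $N$. One can compute primes $p_1,\dots,p_t$, with
\[2\leq t\leq\log_2\big(|\mathcal F|\,k\,(k+\log N)\big)+c\leq3\log_2(kN)+c,\]
such that the following holds for every $f\in\mathcal F$ and every prime ideal $\lambda$ of $K_f$.
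\begin{enumerate}
\item $\rhof$ is reducible if and only if $a_{p_i}(f)\equiv1+p_i^{k-1}\pmod\lambda$ for $1\leq i\leq t$.
\item If the congruences at $p_1$ and $p_2$ hold, then $\rhof$ is reducible or has projective image dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Lambda$ be the product of $N$ and of the primes up to $k$. We only use primes $p\equiv1\pmod\Lambda$. Let us check that the congruence at such a prime holds when $\rhof$ is reducible. If $(\ell,M)=(2,1)$, this follows from (G5). Otherwise Proposition \ref{fil} gives an admissible candidate with $\bar a_p=p^{m_1}+p^{m_2}$. If $\ell\mid\Lambda$, both sides of the congruence are $2$. If $\ell\nmid\Lambda$, then $1+\ell m_1+m_2\leq\kappa=k<\ell$. With (C1) this gives $(m_1,m_2)=(0,k-1)$, as required.

By Linnik's theorem \cite{Linnik}, we can choose $p_1$ with $\log p_1\ll k+\log N$. By Deligne's bound, $a_{p_1}(f)-1-p_1^{k-1}$ is a non-zero algebraic integer whose conjugates have absolute value at most $4p_1^{k-1}$. So it lies in at most $[K_f:\Q]\log_2(4p_1^{k-1})$ prime ideals. Let $X$ be the set of pairs $(f,\lambda)$, up to Galois conjugation, which satisfy the congruence at $p_1$ although $\rhof$ is irreducible. We have
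\[|X|\leq|\mathcal F|\log_2(4p_1^{k-1})\ll|\mathcal F|\,k\,(k+\log N).\]

Let $\sigma\in G'$. By the Chebotarev theorem, there is a prime $p$, congruent to $1$ modulo $\Lambda$ and modulo every residue characteristic occurring in $X$, whose Frobenius is conjugate to $\sigma$ in all the representations of $X$. A pair of $X$ satisfies the congruence at $p$ if and only if $\rhof(\sigma)$ has trace $2$.

For a large pair of $X$, the projective image of $G'$ is the simple group $\PSL_2(\F_u)$. These groups are pairwise non-isomorphic for $u\geq5$, so two large pairs that give the same quotient of $G'$ have the same $\ell$. Moreover $G'$ maps onto the product of any finite family of distinct non-abelian simple quotients. We can therefore choose $\sigma$ whose image in each of these quotients is non-trivial and of order prime to the corresponding $\ell$. Then $\rhof(\sigma)$ is not unipotent for any large pair. The resulting prime $p_2$ gives the second assertion.

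By Lemma \ref{half} and an average over $G'$, for any subset of $X$ there is a $\sigma$ whose trace differs from $2$ for at least half of its members. So each further prime can be chosen to eliminate half of the remaining pairs. If $X$ is not empty, none is left after at most $1+\log_2|X|$ steps. This gives the first assertion and the first bound on $t$. The second bound follows from $|\mathcal F|\leq\dim S_k(\Gamma_1(N))\leq kN^2$.

Finally, Theorem \ref{main} computes $X$. Suitable primes $p_2,p_3,\dots$ can then be found by search, since the pairs eliminated by a given prime are computable, and so is the image of each representation \cite{Anni}.
\end{proof}

\subsection{A lower bound}

The next result applies to any criterion that uses the reductions of the $a_p$ at a fixed set of primes, whatever its shape.

\begin{prop}\label{lower}
Fix $k\geq2$ and a place $\fL$ above $2$. For every $n\geq1$ there is a level $N$, with $n\sim\log N/(2\log\log N)$ as $n\to\infty$, having the following property. For any set $S$ of fewer than $n$ primes, there are two newforms of weight $k$ and level $N$, with the same character, whose $p$-th coefficients are congruent modulo $\fL$ for all $p\in S$, and exactly one of which has a reducible representation modulo $\fL$.
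\end{prop}
\begin{proof}
Let $m$ be the product of the first $n$ primes congruent to $1$ modulo $12$. For each of them, choose a prime $\mathfrak r$ of $\Z[i]$ above it and a character $\nu$ of order $3$ of $(\Z[i]/\mathfrak r)^\times$. The ideal characters $(\alpha)\mapsto\nu(\alpha/\alpha^c)$, where $c$ is complex conjugation, generate a group $\Xi\cong(\Z/3\Z)^n$. Each $\xi\in\Xi$ is trivial on rational integers and satisfies $\xi^c=\xi^{-1}$. On ideals prime to $2m$, define a Hecke character by
\[\phi((\alpha))=\Big(\frac{\alpha\alpha^c}{m}\Big)\alpha^{k-1}\qquad\text{for }\alpha\equiv1\pmod{(1+i)^3}.\]
At each prime dividing $m$, the character $\phi\xi$ has even order on the units and is therefore ramified. So its conductor is $(1+i)^em$, where $e\leq3$ depends only on $k$. The attached CM newforms $f_\xi$ \cite[\S3]{Ribet77} all have weight $k$, level $N=2^{e+2}m^2$ and the same character. The prime number theorem in arithmetic progressions gives $\log N\sim2n\log n$.

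As $\phi\equiv1\pmod\fL$, the residual representation of $f_\xi$ is the semi-simplified induction of $\bar\xi$. It is reducible if and only if $\xi=1$. If $p\nmid m$ splits as $\mathfrak p\mathfrak p^c$, then $a_p(f_\xi)\equiv\xi(\mathfrak p)+\xi(\mathfrak p)^{-1}$. For every other prime, $a_p(f_\xi)\equiv0$. Since $|S|<n$, some $\xi\neq1$ is trivial at all such $\mathfrak p$ above $S$. The forms $f_1$ and $f_\xi$ have the required properties.
\end{proof}

\begin{Rk}\label{torsion}
Let $K$ be an imaginary quadratic field of discriminant $-d$, and let $\phi$ be an unramified Hecke character with $\phi((\alpha))=\alpha^6$. Its reduction modulo $\fL\mid2$ is a character of the class group, and after a twist we may assume that it is trivial. The argument above, with $\Xi$ the group of class characters of order dividing $3$, shows that in weight $7$ and level $d$ the number of primes needed is at least the $3$-rank of the class group. So a bound $o(\log N)$ in Theorem \ref{few} would imply $|\mathrm{Cl}(K)[3]|=d^{o(1)}$. As far as we know, this conjecture is open.
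\end{Rk}

\section{Numerical examples}\label{sec_num}

\subsection{Weight 12 and level 1}

For $f=\Delta$ we have $B\leq1$, so no Fourier coefficient has to be examined. For odd $\ell$, the admissible candidates have $(m_1,m_2)=(1,2)$ for $\ell=3$ and $\ell=5$, $(1,4)$ for $\ell=7$, and $(0,11)$ for $\ell=691$. Together with $\ell=2$, this is the classical list of \cite{SwD}.

\subsection{Weight 7 and level 7}

For the newforms treated in \cite[\S6.2.1]{Pea} and $\ell=7$, we have $M=1$ and $B=49/12$. The coefficients $a_2$ and $a_3$ settle every case. The criterion of \cite{Pea} needs primes up to $67$ in one of them.

\subsection{The correction to the weight is needed}

Let $f=q-q^2-q^3-q^4+q^5+\cdots$ be the newform of weight $2$ and level $15$, and let $\ell=3$. Then $\kappa=6$ and $B=3/2$. The candidate $(\one,\one,0,1)$ has $C=1/504$ and is not admissible. The only other one is $(\one,\one,1,2)$, with $P_5=1-2X$. Here $P[1]=0$ and $P[2]\neq0$, so $w=8>\kappa$. The representation is therefore irreducible. Using $w_0=6$ in place of $w$ would have given the wrong answer.

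\subsection{The bound is attained}

Let $f=q+q^3-3q^5+2q^7+\cdots$ be the newform of weight $2$ and level $44$, and let $\ell=2$. Then $M=M_1=11$, $\kappa=6$ and $B=3$. The candidate $(\one,\one,1,1)$ has $w=6$ and is admissible, and it satisfies the congruence at $2$. But every candidate has $\eps_1=\eps_2=\one$ and $a_3$ is odd, so the representation is irreducible. The prime $p=B$ cannot be omitted from Theorem \ref{main}.

\end{document}
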